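\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\s{\sigma}
\def\p{\partial}
\def\wh{\widehat}
\def\SU{\mathcal U}
\newcommand{\BH}{\mathbf H}
\newcommand{\BR}{\mathbf R}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{note}{Note}

\begin{document}

\title[Pontryagin characters and curvature bounds]{An $h$-Principle for Pontryagin Characters under One-Sided Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}\medskip
{\narrower\noindent
A lower bound on sectional curvature forces the curvature tensors of a
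noncollapsing convergent sequence of manifolds to converge weakly. We show
that the Pontryagin forms and their Cheeger-Simons characters obey no such
law. Even for uniformly convergent metrics whose curvature operators are
bounded on one side, their limits can be prescribed at will, one for each
monomial in the Pontryagin classes, subject only to topology. Under
$C^1$-convergence exactly one monomial, $p_1$, becomes continuous. In
particular the $\eta$-invariant takes every real value on positively curved
metrics arbitrarily near the round metric of $S^{4k-1}$.\par}

\section*{Contents}

\quad1. Pontryagin Characters

\quad2. Invariant Polynomials

\quad3. Ridges

\quad4. Twists

\quad5. Flexibility

\quad6. Continuity

\quad7. Applications and Examples

\section*{Introduction}

This paper asks how much of the secondary geometry of a manifold is
controlled by a curvature bound from one side. To a metric $g$ on $X$ and a
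monomial $P$ in the Pontryagin classes, of degree $4k$, Cheeger and Simons
[CS] attach a differential character $\wh P(g)\in\wh\BH^{4k-1}(X)$. We call
$k$ the {\bf weight} of $P$. The character records the Pontryagin form, the
integral Pontryagin class and, when $\dim X=4k-1$, the Chern-Simons number.

The spark description of characters, due to Harvey, Lawson and Zweck [HLZ],
[HL], represents them by currents. This suggests passing to weak limits, and
so defining $\wh P$ on singular spaces. Limits of manifolds with sectional
curvature bounded below look especially promising. In the absence of collapse,
Lebedeva and Petrunin [LP] proved that the whole curvature tensor converges
weakly, to a limit depending only on the limit space. According to the recent
preprint [S], the eigenvalues of the Laplacian on forms converge as well.

We prove that for Pontryagin characters the opposite is true, even when the
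limit space is smooth. Let $R_g$ denote the curvature operator, viewed as a
quadratic form on $\Lambda^2TX$.

\begin{main}
Let $(X,g)$ be a closed oriented Riemannian manifold. For each Pontryagin
monomial $P$, of weight $k$ with $4k-1\le\dim X$, choose any character $a_P$
whose integral class is $P(TX)$. Let $0\le\b<2/3$. Then there are smooth
metrics $g_i$ with
$$
g_i\to g\ \text{ in }C^\b,\qquad R_{g_i}\ge R_g-o(1),\qquad
\wh P(g_i)\to a_P\ \text{ for all }P.
$$
If $a_P=\wh P(g)$ for all $P$ of weight less than $k_0$, then any
$\b<\frac{4k_0-2}{2k_0+1}$ is allowed. The same statements hold with the
upper bound $R_{g_i}\le R_g+o(1)$ in place of the lower one.
\end{main}

Here characters converge when their differences are represented by smooth
forms tending to zero as currents, in the norm of \S1. The curvature
inequality preserves any strict lower bound on the curvature operator, or on
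the sectional, Ricci or scalar curvature. For $k_0=2$ the range is $\b<6/5$,
so all weights $k\ge2$ remain flexible under $C^1$-convergence.

The paper runs as follows. In \S1 we recall the characters $\wh P(g)$ and
state the theorem in a sharper form, in terms of paths of metrics.

In \S2 we introduce a family of linear functionals on the invariant
polynomials and show that they separate points. This is why the monomials
can be treated independently.

The geometry is in \S\S3--4. Inside a small ball we first raise a {\sl ridge}
along a disk of even codimension. This costs almost nothing on the controlled
side of the curvature, and it creates a large reserve of curvature near the
disk. We then spend part of the reserve on a {\sl twist}, which alters the
normal connection of the disk. The twist couples with the curvature of the
ridge to give a large transgression form. In \S5 many such balls are
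assembled.

In \S6 we show that {\sl $\wh p_1$ is continuous under $C^1$-convergence with
a one-sided curvature bound}. So the continuity question is settled for every
monomial, in both the $C^0$ and the $C^1$ topology.

In \S7 we draw some exact conclusions. {\sl In dimension $4k-1$ all the
Chern-Simons numbers can be prescribed simultaneously}, {\sl the
$\eta$-invariant can be given any real value}, and in any dimension {\sl the
holonomy of $\wh P$ on a cycle which is not null can be given any value}.

As for earlier work, the transgression forms are those of Chern and Simons
[ChS]. With bounded geometry, which includes a two-sided curvature bound,
Cheeger and Gromov [CG] bounded $|\eta|$ by a multiple of the volume.
$C^0$-flexibility for upper bounds on Ricci and scalar curvature is due to
Lohkamp [L], and local deformations preserving open curvature conditions are
treated by B\"ar and Hanke [BH]. Adding a term $du\otimes du$ to a metric goes
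back to Nash [N]. Concentrating a perturbation on thin tubes in order to
prescribe the weak limit of a nonlinear expression is familiar from convex
integration, for example from the Mikado flows of [DS]. We know of no earlier
result on the freedom of Pontryagin characters under a one-sided bound on
sectional curvature.

\begin{note}
The Main Theorem prescribes weak limits. It does not prescribe the Pontryagin
forms of a single metric exactly. We do not prove that the H\"older exponents
are optimal; for $p_1$ the critical exponent lies in $[2/3,1]$. The Euler class
is not treated.
\end{note}

\section{Pontryagin Characters} Throughout, $X$ is a closed oriented manifold
of dimension $n\ge3$, and all metrics are smooth. For a square matrix $M$ write
$\det(1+tM)=\sum c_j(M)t^j$ and $p_j=(2\pi)^{-2j}c_{2j}$. Let $I_k$ be the real
vector space with basis the monomials $p_{\mu_1}p_{\mu_2}\cdots$, where $\mu$
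runs over the partitions of $k$. Each $P\in I_k$ is a combination of products
of traces, of degree $2k$ in $M$. Its polarization is also written $P$. We
consider only weights with $3\le 4k-1\le n$.

We index characters as in [HL]. A character $a\in\wh\BH^m(X)$ has a holonomy on
$m$-cycles, a curvature $(m+1)$-form $\d_1a$, and a class
$\d_2a\in H^{m+1}(X,\BZ)$. A smooth $m$-form $\a$ defines a character $\wh\a$
with $\d_1\wh\a=d\a$, and the characters of this kind make up the kernel of
$\d_2$ [HL, \S2].

For a monomial $P$ of weight $k$ and a connection $\nabla$ on $TX$ with
curvature $\Omega$, the character $\wh P(\nabla)$ has $\d_1=P(\Omega)$ and
$\d_2=P(TX)$. For a path of connections $\nabla_t$, with connection matrices
$\omega_t$, one has [CS, \S2]
\begin{equation}\label{trans}
\wh P(\nabla_1)-\wh P(\nabla_0)=\wh T_P,\qquad
T_P=2k\int_0^1P(\dot\omega_t,\Omega_t,\dots,\Omega_t)\,dt .
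\end{equation}
We apply this to the Levi-Civita connections of a piecewise smooth path of
metrics, and call $T_P$ the {\bf transgression} of the path. It is linear in
$P$, it adds when paths are concatenated, and it vanishes on any open set where
the metric does not move.

For an $m$-form $\a$ set
$$
\|\a\|=\sup\Big\{\int_X\a\wedge\phi\ :\ \phi\text{ a smooth $(n-m)$-form},\
\|\phi\|_{C^1}\le1\Big\}.
$$
All $C^\b$-norms refer to a fixed finite atlas.

\begin{defn} Characters $a_i$ {\bf converge} to $a$ if $a_i-a=\wh\a_i$ for
smooth forms $\a_i$ with $\|\a_i\|\to0$.
\end{defn}

In that case $\d_1a_i\to\d_1a$ as currents, and in top degree the holonomies on
$[X]$ converge.

For a symmetric bilinear form $S$ define
$$
\Lambda^2S(v\wedge w,v'\wedge w')=S(v,v')S(w,w')-S(v,w')S(w,v').
$$
If $S\ge S'\ge0$, then $\Lambda^2S\ge\Lambda^2S'\ge0$. Our sign convention is
that the unit sphere has $R_g=\Lambda^2g$.

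\begin{defn} Fix a sign $s=\pm1$ and an exponent $0\le\b<2$. The {\bf one-sided
neighborhood} $\SU(g,\e)$ is the set of metrics $g'$ with
$$
\|g'-g\|_{C^\b}<\e\qquad\text{and}\qquad s(R_{g'}-R_g)>-\e\,\Lambda^2g .
$$
\end{defn}

If $g'\in\SU(g,\e)$, then by compactness of $X$ we have
$\SU(g',\e')\subset\SU(g,\e)$ for all small $\e'$.

\begin{thm}\label{flex} Let $k_0\ge1$ and $\b<\frac{4k_0-2}{2k_0+1}$, and let
$B\subset X$ be open. For each monomial $P$, of weight $k$, let $\a_P$ be a
smooth $(4k-1)$-form with compact support in $B$. Assume $\a_P=0$ when $k<k_0$.
Then for every metric $g$ and every $\e>0$ there is a path in $\SU(g,\e)$,
starting at $g$ and constant outside a compact subset of $B$, whose
transgressions satisfy
$$
\|T_P-\a_P\|<\e\qquad\text{for all monomials }P.
$$
\end{thm}

The Main Theorem follows. Write $a_P-\wh P(g)=\wh\a_P$, take $B=X$ and
$\e=1/i$, and use \eqref{trans}.

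\section{Invariant Polynomials} Let $e=(e_1,\dots,e_{2l})^t$ be a column of
generators of an exterior algebra. Then $ee^t$ is the skew matrix with entries
$e_i\wedge e_j$. For a real skew $2l\times2l$ matrix $\psi$, define a functional
$F_\psi$ on $I_k$ by
$$
\big[P(\psi+ee^t)\big]_{2l}=F_\psi(P)\,e_1\wedge\dots\wedge e_{2l},
$$
where $[\ ]_{2l}$ denotes the part of exterior degree $2l$.

\begin{lem}\label{alg} The functionals $F_\psi$ with $1\le l\le k$ span
$I_k^*$.
\end{lem}

\begin{proof} Let $\psi$ be the direct sum of the blocks
$\left(\begin{smallmatrix}0&x_i\\-x_i&0\end{smallmatrix}\right)$, $i=1,\dots,l$.
Put $\epsilon_i=2x_i\,e_{2i-1}\wedge e_{2i}$. These elements commute and have
square zero. Write $\epsilon_S=\prod_{i\in S}\epsilon_i$.

Set $N=(1+t\psi)^{-1}$. Since the $e_i$ are odd,
$\operatorname{tr}(Nee^t)^j=-(e^tNe)^j$ for $j\ge1$. Taking logarithms gives
$\det(1+tNee^t)=(1+t\,e^tNe)^{-1}$. Therefore
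\begin{align*}
\det\big(1+t(\psi+ee^t)\big)
&=\prod_i(1+t^2x_i^2)\cdot\Big(1-\sum_i\frac{t^2\epsilon_i}{1+t^2x_i^2}\Big)^{-1}\\
&=\sum_S|S|!\;t^{2|S|}\,\epsilon_S\prod_{i\notin S}(1+t^2x_i^2).
\end{align*}
In other words, with $U$ ranging over subsets of $\{1,\dots,l\}$,
\begin{equation}\label{c2j}
c_{2j}(\psi+ee^t)=\sum_{|U|=j}\ \sum_{S\subset U}|S|!\;\epsilon_S
\prod_{i\in U-S}x_i^2 .
\end{equation}

Let $\mu$ and $\lambda$ be partitions of $k$, and let $l$ be the number of
parts of $\lambda$. Let $A_{\mu\lambda}$ be the coefficient of
$\prod x_i^{2\lambda_i-1}$ in $F_\psi(c_{2\mu_1}c_{2\mu_2}\cdots)$. All
coefficients in \eqref{c2j} are positive. Hence $A_{\mu\lambda}\ne0$ exactly
when there are sets $U_1,U_2,\dots$ with $|U_j|=\mu_j$ such that each $i$ lies
in $\lambda_i$ of them. Equivalently, there is a $0$--$1$ matrix with row sums
$\mu$ and column sums $\lambda$.

Such a matrix exists when $\lambda$ is the conjugate partition $\mu'$. Whenever
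one exists, counting the entries in its first $m$ columns gives
$$
\lambda_1+\dots+\lambda_m\le\sum_j\min(m,\mu_j)=\mu'_1+\dots+\mu'_m .
$$
So, suitably ordered, the square matrix $(A_{\mu\lambda})$ is triangular with
nonzero diagonal. A polynomial annihilated by all the $F_\psi$ is therefore
zero.
\end{proof}

\noindent\textbf{The first two weights.}

\textbf{Weight 1}: $F_\psi(c_2)=2x_1$.

\textbf{Weight 2}: For $l=1$ one has $F_\psi(c_2^2)=4x_1^3$ and
$F_\psi(c_4)=0$. For $l=2$ one has $F_\psi(c_2^2)=F_\psi(c_4)=8x_1x_2$.

\medskip
The geometry will produce averages of these functionals. On $\BR^{2l}$, with
coordinates $w$, set
$$
\varphi(w)=\sqrt{1+|w|^2},\qquad e_\mu=d(\p_\mu\varphi).
$$
The gradient of $\varphi$ is a diffeomorphism onto the unit ball. So
$e_1\wedge\dots\wedge e_{2l}$ is a positive form whose integral is the volume
$V$ of that ball. For a compactly supported $1$-form $\s=\sum\s_\mu dw^\mu$ put
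\begin{equation}\label{Gs}
\Psi_{\mu\nu}=\tfrac12(\p_\nu\s_\mu-\p_\mu\s_\nu),\qquad
G_\s(P)=\int_{\BR^{2l}}\big[P(\Psi+ee^t)\big]_{2l}.
\end{equation}

\begin{lem}\label{span} The functionals $G_\s$ with $1\le l\le k$ span $I_k^*$.
\end{lem}

\begin{proof} Take $\s_\mu=\chi(w/L)\sum_\nu\psi_{\mu\nu}w^\nu$, where $\chi$ is
a cutoff equal to $1$ near $0$. As $L\to\infty$, the matrix $\Psi$ stays
uniformly bounded and tends pointwise to $\psi$. By dominated convergence
$G_\s\to VF_\psi$. Now apply Lemma \ref{alg}.
\end{proof}

\section{Ridges} In this section and the next we work in the unit ball of
$\BR^n$. Fix $k$, $l$ and $\s$ as in Lemma \ref{span}, with $4k-1\le n$, and put
$$
J=2k-l\ \ge k,\qquad d=n-2l\ \ge2J-1 .
$$
Write $x=(y,z)\in\BR^{2l}\times\BR^d$. Four positive constants
$c,b,\theta,\kappa$ will be fixed, in that order. After that a parameter $r$
tends to $0$, and
\begin{equation}\label{rho}
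\rho=\kappa\,r^{2J-1}=O(r).
\end{equation}
The background metric is $g^0=|dx|^2+\rho^2q$, where $q$ is any symmetric
tensor obeying a fixed $C^2$ bound. All estimates are uniform in $q$. Unless we
say otherwise, their constants may depend on all the fixed data.

Choose cutoffs $0\le\zeta,\xi\le1$ with compact support in the unit ball, such
that $\zeta=1$ near the support of $\xi$, and $\xi=1$ on $|x|\le1/4$.

\begin{defn} The {\bf ridge} is the path $g^0+st\rho^2\,du\otimes du$,
$0\le t\le1$, where
$$
u=\tfrac c2\,\zeta(x)|x|^2+b\,\xi(x)\varphi_r(y),\qquad
\varphi_r(y)=r^2\varphi(y/r^2)=\sqrt{|y|^2+r^4}.
$$
\end{defn}

\begin{lem}\label{ridge} Given $\e>0$, one can choose $c$ and $b$, depending
only on $\e$ and the cutoffs, so that for small $r$ every metric $g'$ of the
ridge satisfies
\begin{equation}\label{bound}
s(R_{g'}-R_{g^0})>-\e\rho^2\Lambda^2g^0 .
\end{equation}
For $P\in I_m$, the transgression of the ridge has $\int|T_P|\,dx=O(\rho^{4m})$.
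\end{lem}

\begin{proof} The function $\varphi_r$ is convex, and it is bounded together
with its gradient, uniformly in $r$. On the support of $\xi$ we thus have
$$
\p^2u=c\,|dx|^2+b\,\xi\,\p^2\varphi_r+E,\qquad |E|\le Cb,
$$
and elsewhere $|\p^2u|\le Cc$. Here $C$ depends only on the cutoffs. Take
$b=c/2C$. The $g^0$-Hessian of $u$ is $H=\p^2u+O(\rho^2)$. For small $r$ it is
positive on the support of $\xi$, and at most $2Cc$ in size elsewhere.

The metric $g'$ at time $t$ is induced on the graph of $\sqrt t\rho u$ by the
product metric $g^0+s\,dv^2$. The Gauss formulas for this graph read
$$
R_{g'}=R_{g^0}+f_t\,\Lambda^2H,\qquad
\nabla'=\nabla^0+f_t\,H\otimes\operatorname{grad}u,\qquad
f_t=\frac{st\rho^2}{1+st\rho^2|du|^2}.
$$
Since $0\le sf_t\le2\rho^2$ for small $r$, the first formula gives
\eqref{bound} when $c$ is small.

Let $H_i=\sum_jH_{ij}dx^j$. By the same formulas, the entries of
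$\rho^{-2}\dot\omega_t$ are combinations of the $H_i$ with bounded
coefficients. The entries of $\rho^{-2}\Omega_t$ are such combinations of the
$H_i\wedge H_j$ and the $dx^i\wedge dx^j$. Hence the coefficients of
$\rho^{-4m}T_P$ are bounded combinations of minors of $H$.

Now $H=b\,\xi\,\p^2\varphi_r+O(1)$, so it suffices to bound the minors of
$\p^2\varphi_r$ in $L^1$. Those of order $j<2l$ are $O(|y|^{-j})$, which is
locally integrable on $\BR^{2l}$. The determinant is positive and has integral
$V$ over $\BR^{2l}$.
\end{proof}

\section{Twists} On $\BR^d$, with coordinates $\hat z$, choose a $1$-form
$\tau_0$ supported in the open unit cube such that
\begin{equation}\label{tau}
\tau_0\wedge(d\tau_0)^{J-1}=f\,d\hat z^1\wedge\dots\wedge d\hat z^{2J-1},\qquad
\int_{\BR^d}f=s^l .
\end{equation}
For instance
$\tau_0=\chi\cdot(\pm d\hat z^1+\hat z^2d\hat z^3+\dots+\hat z^{2J-2}d\hat z^{2J-1})$,
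with $\chi\ge0$ a bump function, gives $f=\pm(J-1)!\,\chi^J$. Put
$c_0=1/(8n)$ and $N=\lfloor c_0/r\rfloor$. Let $\tau=\sum\tau_a\,d\hat z^a$ be
the sum of the $N^d$ translates of $\tau_0$ by $\{0,\dots,N-1\}^d$.

\begin{defn} The {\bf twist} is the path
$g_t=g^0+\rho^2(s\,du\otimes du+t\,h)$, $0\le t\le1$, where
$$
h=\theta\,r\sum_{\mu,a}\s_\mu(y/r^2)\,\tau_a(z/r)\,
(dy^\mu\otimes dz^a+dz^a\otimes dy^\mu).
$$
\end{defn}

It begins where the ridge ends. For small $r$ the support $K$ of $h$ lies in
$|x|<1/4$. On $K$ we have $|y|=O(r^2)$, so $K$ has volume $O(r^{4l})$.

Call the $y$-indices {\sl short} and the $z$-indices {\sl long}. Let
$\#(i,j,\dots)$ be the number of short indices in a list. We say that an array
$A_{ij\cdots}$ is $O^*(M)$ if
$$
|A_{ij\cdots}|\le CM\,r^{-\#(i,j,\dots)}\qquad\text{on }K .
$$
Differentiation indices are counted too. Near $K$ we have
$u=\frac c2|x|^2+b\varphi_r$, so directly from the definitions
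\begin{equation}\label{sizes}
\p^2u=O^*(1),\qquad \p h=O^*(\theta r),\qquad \p^2h=O^*(\theta).
\end{equation}
The last two constants depend only on $n$, $\s$ and $\tau_0$.

For a symmetric tensor $S$ set
$$
\Gamma(S)_{jp,i}=\tfrac12(\p_jS_{pi}+\p_pS_{ji}-\p_iS_{jp}),\qquad
L(S)_{ijmp}=\p_m\Gamma(S)_{jp,i}-\p_p\Gamma(S)_{jm,i}.
$$
Both are linear in $S$. Note that $\Gamma(du\otimes du)_{jp,i}=u_{jp}u_i$, and
so $L(du\otimes du)=\Lambda^2(\p^2u)$. For a metric $g$, with
$\Gamma=\Gamma(g)$ and the summation convention,
\begin{gather*}
R_{ijmp}=L(g)_{ijmp}+g^{vv'}(\Gamma_{jm,v}\Gamma_{ip,v'}-\Gamma_{im,v}\Gamma_{jp,v'}),\\
\omega^i_j=g^{iv}\Gamma_{jp,v}\,dx^p,\qquad
\Omega^i_j=\tfrac12g^{iv}R_{vjmp}\,dx^m\wedge dx^p .
\end{gather*}
By \eqref{sizes} we have $\Gamma(g_t)_{jp,v}=O(\rho^2r^{-\#(j,p)})$ for every
$v$, short or long. The quadratic terms in the curvature are therefore
$O^*(\rho^4)$, and
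\begin{equation}\label{curv}
R_{g_t}-R_{g^0}=\rho^2\big(s\,\Lambda^2(\p^2u)+t\,L(h)+O^*(r^2)\big).
\end{equation}

\begin{lem}\label{twist} One can choose $\theta$, independently of $\kappa$, so
that for small $r$ every metric of the twist satisfies \eqref{bound}.
\end{lem}

\begin{proof} Off $K$ this is Lemma \ref{ridge}. On $K$ the point $y/r^2$ stays
in the support of $\s$, where $\varphi$ is uniformly convex. Hence
$$
\p^2u\ge c_1D,\qquad D=r^{-2}|dy|^2+|dz|^2,
$$
with $c_1>0$ depending on $c$, $b$ and $\s$. So
$\Lambda^2(\p^2u)\ge c_1^2\Lambda^2D$. To say that a tensor is $O^*(M)$ is to
say that its $D$-norm is $O(M)$. Thus \eqref{sizes} and \eqref{curv} give
$$
s(R_{g_t}-R_{g^0})\ge\rho^2\big(c_1^2-C\theta-O(r^2)\big)\Lambda^2D,
$$
with $C$ independent of $\theta$ and $\kappa$. Take $\theta=c_1^2/2C$.
\end{proof}

In the next statement a form is integrated coefficient by coefficient against
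Lebesgue measure.

\begin{prop}\label{block} Let $T_P$ be the transgression of the ridge followed
by the twist, and let $A=\theta^Jb^{2l}c_0^d$. As $r\to0$ the following hold.

{\rm(a)} If $P\in I_m$ with $m<k$, then $\rho^{1-4m}\int|T_P|\,dx\to0$.

{\rm(b)} If $P\in I_k$, then $\rho^{1-4k}\int|T_P|\,dx$ stays bounded, and
$$
\rho^{1-4k}\int T_P\,dx\ \longrightarrow\
\kappa A\,G_\s(P)\,dx^1\wedge\dots\wedge dx^{4k-1}.
$$
\end{prop}

\begin{proof} By Lemma \ref{ridge} the ridge contributes $O(\rho)$ to each of
these quantities. So we consider only the twist.

\medskip\noindent{\bf Sizes.} Regard $\dot\omega_t$ and $\Omega_t$ as arrays,
counting both matrix indices and form indices. We have
$g_t^{iv}-\d^{iv}=O(r^2)$ and $\frac d{dt}g_t^{iv}=O(r^3)$, while replacing one
index by another costs at most a factor $r^{-1}$. Hence
\begin{equation}\label{arrays}
\begin{split}
\rho^{-2}(\dot\omega_t)^i_{j,p}&=\Gamma(h)_{jp,i}+O^*(r^2),\\
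\rho^{-2}(\Omega_t)^i_{j,mp}&=
\big(\rho^{-2}R_{g^0}+s\Lambda^2(\p^2u)+tL(h)\big)_{ijmp}+O^*(r).
\end{split}
\end{equation}
Here $\rho^{-2}R_{g^0}$ is bounded. In particular $\dot\omega_t=O^*(\rho^2r)$
and $\Omega_t=O^*(\rho^2)$.

Let $P\in I_m$, and expand $P(\dot\omega_t,\Omega_t,\dots,\Omega_t)$ into
products of entries. Each product has $2m$ summation indices, each occurring
twice. Its form indices are distinct, so at most $2l$ of them are short. The
product is therefore $O(\rho^{4m}r^{1-4m-2l})$. Since $K$ has volume
$O(r^{4l})$, and $2J=4k-2l$, equation \eqref{rho} gives
$$
\rho^{1-4m}\int|T_P|\,dx=O(\rho\,r^{1-4m+2l})=O(r^{4(k-m)}).
$$
This proves (a) and the bound in (b).

\medskip\noindent{\bf The leading term.} Now let $m=k$. The same count gains a
further factor $r$ if a summation index is long, if some $dy^\mu$ is absent, or
if one of the error terms in \eqref{arrays} is used. Such products do not affect
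the limit. So we may restrict $\dot\omega_t$ and $\Omega_t$ to their short
$2l\times2l$ blocks, and keep only the terms divisible by
$dy^1\wedge\dots\wedge dy^{2l}$. In the short block, $\rho^{-2}R_{g^0}$ and the
terms of $\Lambda^2(\p^2u)$ involving $c$ are $O^*(r^2)$. They may be dropped as
well.

Use the coordinates $w=y/r^2$ and $\hat z=z/r$. For short $\mu$ and $\nu$ one
has
$$
\sum_p\Gamma(h)_{\nu p,\mu}\,dx^p=\theta\,\Psi_{\mu\nu}(w)\,\tau ,
$$
and the $2$-form defined by $L(h)_{\mu\nu\cdot\cdot}$ is the exterior derivative
of this. What remains of the two blocks is thus
$$
\dot\omega_t=\rho^2\theta\,\Psi\tau,\qquad
\Omega_t=\rho^2\big(sb^2\,ee^t+t\theta\,\Psi\,d\tau+t\theta\,d\Psi\wedge\tau\big).
$$
The term $d\Psi\wedge\tau$ is killed by the factor $\tau$ in $\dot\omega_t$. To
obtain all the $dw^\mu$ we must then use $ee^t$ exactly $l$ times, and
$\Psi\,d\tau$ the other $J-1$ times. Since
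$2k\binom{2k-1}l\int_0^1t^{J-1}dt=\binom{2k}l$, the leading term of $T_P$ is
$$
\rho^{4k}\theta^J(sb^2)^l\,\big[P(\Psi+ee^t)\big]_{2l}\wedge\tau\wedge(d\tau)^{J-1}.
$$

By \eqref{tau}, the form $\tau\wedge(d\tau)^{J-1}$ is a function times
$dz^1\wedge\dots\wedge dz^{2J-1}$, and the integral of that function over $z$ is
$s^lr^{1-2J}(rN)^d$. The integral over $y$ is given by \eqref{Gs}. Finally
$\rho\,r^{1-2J}=\kappa$, $rN\to c_0$ and $2l+2J-1=4k-1$. This proves (b).
\end{proof}

\section{Flexibility} We now place copies of the construction in many disjoint
small balls of $X$.

\begin{prop}\label{step} Let $\b<\frac{4k-2}{2k+1}$, and let $G_\s\in I_k^*$ be
as in Lemma \ref{span}. Let $\a$ be a smooth $(4k-1)$-form with compact support
in $B$ which is decomposable at each point. For every $g$ and $\e$ there is a
path in $\SU(g,\e)$, starting at $g$ and constant outside a compact subset of
$B$, such that for monomials $P$
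$$
\|T_P-G_\s(P)\,\a\|<\e\ \text{ in weight }k,\qquad
\|T_P\|<\e\ \text{ in weights less than }k .
$$
\end{prop}

\begin{proof} Fix $c$, $b$ and $\theta$ by Lemmas \ref{ridge} and \ref{twist}.
This fixes $A$. If $\kappa$ is large enough, then for all small $\rho$ we can
choose points $x_i$ in $\{\a\ne0\}$, at mutual distances greater than $2\rho$,
such that
\begin{equation}\label{points}
\kappa A\,\rho^n\sum_i\d_{x_i}\ \longrightarrow\ |\a|\,d\!\vol_g
\qquad\text{weakly as }\rho\to0 .
\end{equation}
Indeed, a maximal $3\rho$-separated set has at least $c_n\rho^{-n}$ points per
unit volume in each fixed region, with $c_n>0$. When $\kappa Ac_n>\max|\a|$ one
obtains \eqref{points} by discarding a suitable proportion of them. Fix such a
$\kappa$. There are $O(\rho^{-n})$ points $x_i$.

At $x_i$ choose normal coordinates in which
$\a/|\a|=dx^1\wedge\dots\wedge dx^{4k-1}$. Dilate the ball of radius $\rho$ to
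the unit ball, and divide the metric by $\rho^2$. The result has the form
$g^0=|dx|^2+\rho^2q$, with $q$ bounded in $C^2$ uniformly in $i$ and $\rho$.
Perform the ridge and then the twist, in all the balls at once.

\medskip\noindent{\bf Curvature.} At the original scale, \eqref{bound} is the
curvature inequality defining $\SU(g,\e)$.

\medskip\noindent{\bf H\"older norm.} On the unit ball, the derivatives of order
$j\le2$ of $du\otimes du$ and of $h$ are $O(r^{-2j})$. At the original scale,
every metric $g'$ of the path therefore has
$\|g'-g\|_{C^j}=O(\rho^2(\rho r^2)^{-j})$. By interpolation and \eqref{rho},
$$
\|g'-g\|_{C^\b}=O\big(r^{\,4J-2-\b(2J+1)}\big).
$$
This tends to zero, because $J\ge k$ gives
$\frac{4J-2}{2J+1}\ge\frac{4k-2}{2k+1}>\b$.

\medskip\noindent{\bf Transgression.} Multiplying a metric by a constant does
not change its connection. Undoing the dilation multiplies the integral of a
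coefficient of a $(4m-1)$-form by $\rho^{n+1-4m}$. By Proposition
\ref{block}(a), the transgressions of weight less than $k$ thus tend to zero in
$L^1$. In weight $k$, Proposition \ref{block}(b) gives
$$
\int_XT_P\wedge\phi=G_\s(P)\,\kappa A\,\rho^n\sum_i
*\Big(\frac\a{|\a|}\wedge\phi\Big)(x_i)+o(1),
$$
uniformly for $\|\phi\|_{C^1}\le1$. The form $\a/|\a|$ is bounded, and it is
continuous on an open set of full measure for $|\a|\,d\!\vol_g$. So by
\eqref{points} the right side tends to $G_\s(P)\int\a\wedge\phi$. By the
Arzel\`a-Ascoli theorem the convergence is uniform in $\phi$. Take $r$ small.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{flex}}] We treat the weights
$k=k_0,k_0+1,\dots$ in turn, beginning with the constant path. Suppose we have a
path in $\SU(g,\e)$ with $\|T_P-\a_P\|<\e$ in all weights less than $k$.

In weight $k$ the errors $\a_P-T_P$ may be large, but they are smooth and have
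compact support in $B$. By Lemma \ref{span} and a partition of unity,
$$
\a_P-T_P=\sum_jG_{\s_j}(P)\,\a_j\qquad\text{for all monomials $P$ of weight }k,
$$
where the finitely many forms $\a_j$ are smooth, pointwise decomposable, and
compactly supported in $B$.

Apply Proposition \ref{step} once for each $j$, starting each time from the end
of the path built so far. This is allowed since
$\b<\frac{4k_0-2}{2k_0+1}\le\frac{4k-2}{2k+1}$. If the successive tolerances are
small enough, the extended path stays in $\SU(g,\e)$, the strict inequalities in
lower weights persist, and they now hold in weight $k$ too. There are only
finitely many weights.
\end{proof}

\section{Continuity} The next result shows that $p_1$ must be excluded from the
$C^1$ case of the theorem, and that the curvature bound must be one-sided there.

\begin{prop} Suppose $g_i\to g$ in $C^1$.

{\rm(a)} If the sectional curvatures of the $g_i$ are uniformly bounded on one
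side, then $\wh p_1(g_i)\to\wh p_1(g)$.

{\rm(b)} If they are uniformly bounded on both sides, then
$\wh P(g_i)\to\wh P(g)$ for every monomial $P$.
\end{prop}

\begin{proof} The differences $\vartheta_i=\nabla^{g_i}-\nabla^g$ tend to zero
uniformly. Along the linear path of connections,
$$
\dot\omega_t=\vartheta_i,\qquad
\Omega_t=(1-t)\Omega^g+t\Omega^{g_i}-t(1-t)\,\vartheta_i\wedge\vartheta_i .
$$
So (b) follows from \eqref{trans}. The form $T_{p_1}$ is linear in $\Omega_t$.
For (a) it is therefore enough to bound $R_{g_i}$ in $L^1$.

A one-sided bound on sectional curvature gives
$|R|\le C(C+s\cdot\mathrm{scal})$, with $s=1$ for a lower bound and $s=-1$ for an
upper bound. The scalar curvature is linear in the second derivatives of the
metric. After a partition of unity and one integration by parts, its integral is
controlled by the $C^1$-norms of $g_i$ and $g_i^{-1}$.
\end{proof}

\section{Applications and Examples}

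In statements about weight $k$ below, $\SU=\SU(g,\e)$ is any one-sided
neighborhood, of either sign, with $\b<\frac{4k-2}{2k+1}$.

\medskip\noindent
{\bf Pontryagin forms.} Let $\phi_P$ be any closed forms representing the real
classes $P(TX)$. Then $\phi_P-P(\Omega^g)=d\a_P$ for smooth forms $\a_P$. By
Theorem \ref{flex}, {\sl the $\phi_P$ are the limits, as currents, of the
Pontryagin forms of metrics $g_i$ with $g_i\to g$ uniformly and
$R_{g_i}\ge R_g-o(1)$}. For example, every $4$-form of integral zero on $S^4$ is
a limit of the forms $p_1$ of metrics with positive curvature operator which
converge to the round metric.

\medskip\noindent
{\bf Products.} For each metric one has $\wh{PQ}=\wh P*\wh Q$ [CS]. No such
relation survives in the limit. If $n\ge7$, one can have $g_i\to g$ in $C^1$ and
$\wh p_1(g_i)\to\wh p_1(g)$, while $\wh p_1(g_i)*\wh p_1(g_i)$ tends to any
given character with class $p_1^2(TX)$.

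\medskip\noindent
{\bf Chern-Simons numbers.} Suppose $n=4k-1$, and let $P_1,\dots,P_m$ be the
monomials of weight $k$. Call $(\int_XT_{P_1},\dots,\int_XT_{P_m})\in\BR^m$ the
{\sl increment} of a path. Modulo $\BZ^m$ it is the change in the Chern-Simons
numbers $\wh P_j(g)([X])$.

\begin{thm}\label{numbers} Every vector in $\BR^m$ is the increment of a path in
$\SU$ starting at $g$.
\end{thm}

\begin{proof} Choose disjoint balls $B_0,\dots,B_m$. Paths in $\SU(g,\e/(m+1))$
supported in different balls can be run one after another inside $\SU$, and
their increments add. By Theorem \ref{flex}, the increments available in any one
ball are dense in $\BR^m$.

Choose paths in $B_1,\dots,B_m$ with linearly independent increments. Let
$v_j(t)$ be the increment of the $j$th path up to time $t$. Then
$$
0\ne\det\big(v_1(1),\dots,v_m(1)\big)
=\int_{[0,1]^m}\det\big(v_1'(t_1),\dots,v_m'(t_m)\big)\,dt .
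$$
So the map $(t_1,\dots,t_m)\mapsto\sum v_j(t_j)$ is a submersion somewhere, and
its image contains a nonempty open set $O$. Given $v\in\BR^m$, choose a path in
$B_0$ with increment in $v-O$. Then stop the other $m$ paths at the appropriate
times.
\end{proof}

\noindent
{\bf The $\eta$-invariant.} Again let $n=4k-1$. The Atiyah-Patodi-Singer
signature theorem [APS], applied to $X\times[0,1]$, says that along a path of
metrics the $\eta$-invariant of the signature operator changes by
$\pm\int_XT_{L_k}$. Here $L_k\in I_k$ is the Hirzebruch polynomial, which is
nonzero, and the sign is a matter of convention. By Theorem \ref{numbers}, {\sl
$\eta$ maps $\SU$ onto $\BR$}.

\medskip\noindent
{\bf Example: Spheres and hyperbolic manifolds.} Take $g$ round and $s=1$. Every
real number is the $\eta$-invariant of a metric on $S^{4k-1}$ with positive
curvature operator, as close to $g$ as we like in $C^\b$. For $k\ge2$ this
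includes closeness in $C^1$.

Take instead $g$ hyperbolic and $s=-1$. On a closed oriented hyperbolic
$3$-manifold, every real number is the $\eta$-invariant of a negatively curved
metric uniformly close to $g$.

\medskip\noindent
{\bf Alexandrov limits.} Uniform convergence of metrics is a special case of
noncollapsed Gromov-Hausdorff convergence. So $\eta$ is unbounded on manifolds
with a lower bound on sectional curvature, a lower bound on volume and an upper
bound on diameter. Moreover neither $\eta$ nor any of the Chern-Simons numbers
above has a continuous extension to the noncollapsed limits, since continuity
already fails at the round sphere. This contrasts with the curvature tensor [LP]
and the individual eigenvalues [S].

\medskip\noindent
{\bf Holonomy on a cycle.} Let $n\ge4k-1$, let $P$ be a monomial of weight $k$,
and let $Z$ be a smooth singular $(4k-1)$-cycle. If $Z$ is null, meaning that it
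defines the zero current, then every character has trivial holonomy on $Z$ [HL,
Theorem 8.2]. There is no other constraint: {\sl if $Z$ is not null, then
$g'\mapsto\wh P(g')(Z)$ maps $\SU$ onto $\BR/\BZ$}.

To see this, choose vector fields $Y_j$ spanning $TX$ at every point, and let
$f_v$ be the time-one flow of $\sum v_jY_j$. For small $v$, the map
$v\mapsto f_v(x)$ is a submersion for each $x$. Average the currents $(f_v)_*Z$
against a smooth probability density supported near $v=0$. The average is a
smooth form $\phi$, and $\phi\ne0$ if the support is small.

Choose $\e'$, and shrink the support, so that $f_v^*\,\SU(g,\e')\subset\SU$ for
all $v$ in the support. Theorem \ref{flex} gives a path $g_t$ in $\SU(g,\e')$
with $|\int T_P\wedge\phi|>1$. Hence $|\int_Zf_v^*T_P|>1$ for some $v$. Along
the path $f_v^*g_t$, which lies in $\SU$, the holonomy on $Z$ has a continuous
real lift that changes by more than $1$. It therefore takes every value.

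\end{document}
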